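\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{pro}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{\sc Remark}
\newtheorem*{dei}{\sc Definition}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\Qo}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Li}{\mathcal{L}ie}
\newcommand{\ac}{\textrm{!`}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wH}{\widetilde{H}}

\title{\bf Cohen--Macaulay posets for arbitrary operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every weight graded operad, in sets or in modules over a commutative ring, we attach posets of decompositions of its operations. The operad is Koszul exactly when these posets are Cohen--Macaulay. For basic-set operads, this is Vallette's theorem on partition posets. For operads in modules, no basis is needed, the Koszul property is also equivalent to shellability, and the first obstructions to it are homotopy groups of the posets. We also show that the criterion stated with the partition posets themselves fails in both directions for set operads that are not basic.
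\end{abstract}

\maketitle

\section*{Introduction}

The partition lattices are Cohen--Macaulay, and B. Fresse \cite{Fr} showed that this fact expresses the Koszul property of the operad of commutative algebras. B. Vallette \cite{V} turned this example into a criterion. A set operad $\Po$ gives rise to posets $\Pi_\Po(n)$ of decorated partitions, which go back to M. M\'endez and J. Yang \cite{MY}. Suppose that $\Po$ is quadratic, generated in a single arity, and \emph{basic}, which is a cancellation property. Then its linear span is Koszul if and only if the maximal intervals of these posets are Cohen--Macaulay \cite[Theorem 9]{V}.

Later work has relaxed the hypotheses. J. Bellier-Mill\`es, B. Delcroix-Oger and E. Hoffbeck \cite{BDH} extended the construction to weight graded basic-set operads, and deduced PBW bases from compatible CL-shellings. B. Delcroix-Oger and C. Dupont \cite{DD} proved the criterion for operads with cancellation on the other side. For category algebras, D. Favero and P. Layeghi \cite{FL} removed cancellation altogether by using spaces of factorizations; see \cite{PRS} for earlier results on monoids. All these criteria require a basis that is stable under composition. They do not apply to an operad given by general linear relations.\\

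The aim of this article is to prove the criterion for all operads. To an operation $\alpha$ of a weight graded operad we attach a poset $D_\Po(\alpha)$. Its elements are the ways of writing $\alpha$ as a composite of several levels of given weights. In a set operad, such a decomposition is a levelled tree. In an algebraic operad, it is a linear combination of levelled trees, regarded as a single element of the poset. We prove that \emph{an operad is Koszul if and only if all the posets $D_\Po(\alpha)$ are Cohen--Macaulay} (Theorem~\ref{main}). For a basic-set operad, $D_\Po(\alpha)$ is the poset of chains of an interval of $\Pi_\Po(n)$, so the theorem of \cite{V} is a special case.

For algebraic operads we obtain more. The Koszul property is equivalent to the \emph{shellability} of the posets. In the first weight where it fails, the \emph{homotopy} groups of the posets below the top dimension are the off-diagonal homology groups of the bar construction (Theorem~\ref{homotopy}). In both settings the criterion also holds degree by degree: the first $s$ homology groups of the bar construction are diagonal if and only if the posets satisfy Serre's condition $(S_s)$.

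A change of posets is necessary. We construct a Koszul set operad with a partition poset that is not Cohen--Macaulay, and a set operad that is not Koszul although all its partition posets are Cohen--Macaulay (Propositions~\ref{ex1} and~\ref{ex2}). Both are binary and quadratic. There is a price in the linear case: the posets are infinite when the ground ring is, and their top homology only surjects onto the Koszul dual. Corollary~\ref{finite} brings finitely presented operads back to finite posets, and we explain why an isomorphism with the Koszul dual cannot hold in general.\\

The case of set operads is an operadic analogue of \cite{FL} and follows quickly from Fresse's levelization theorem. The linear case is the substantial one, because the chain complex of the poset is then the free module on the \emph{underlying sets} of the pieces of the bar construction. We organize these pieces into cubes of modules, and we prove that such a cube is exact if and only if the cube of free modules on its underlying sets is exact (Theorem~\ref{cube}). Exactness of a cube is the homological form of J. Backelin's distributivity condition (\cite{Bac}, \cite[Chapter 1]{PP}). The passage from an operad to such cubes is close to the use of the category $\mathrm{Cat}(\Po)$ by V. Ginzburg and M. Kapranov \cite{GK}. Our posets are variants of the coset complexes studied in \cite{AH, Br}, and G. Ellis and R. Mikhailov \cite{EM} computed homotopy groups of related colimits under a distributivity hypothesis. We do not know of an earlier proof that these coset posets detect the Koszul property, even for quadratic algebras.\\

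Sections 1 and 2 set up what we need about posets and about operads. Section 3 treats cubes of modules. The decomposition posets are defined in Section 4, where the main theorems are proved. Section 5 contains the examples and counterexamples.\\

Throughout, $k$ is a nonzero commutative ring. As in \cite{V}, operads have no operation of arity $0$, and the components of an algebraic operad are projective $k$-modules. Unary operations are allowed, and no finiteness is assumed. We write $R[X]$ for the free $R$-module on a set $X$.

\tableofcontents

\section{Posets associated to a cube}

We describe a class of posets built from cubical diagrams, and we recall the Cohen--Macaulay and shellability properties for them.

\subsection{Cubes}

Let $E$ be a finite totally ordered set. A \emph{cube} $M$ on $E$ is a functor from the poset of subsets of $E$ to sets or to modules. For $K\subset J$ and $x\in M(K)$, the image of $x$ in $M(J)$ is denoted by $x_J$.

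For a cube of modules $M$ and $J\subset E$, consider the chain complex
$$C_i(M,J):=\bigoplus_{K\subset J,\ |J\setminus K|=i}M(K),\qquad \partial x:=\sum_{a=1}^i(-1)^a\,x_{K\cup\{j_a\}},$$
where $x\in M(K)$ and $J\setminus K=\{j_1<\cdots<j_i\}$. We denote its homology by $H_i(M,J)$. A short exact sequence of cubes gives a long exact sequence in homology. The top group is
$$Z_J(M):=H_{|J|}(M,J)=\{x\in M(\emptyset)\ |\ x_{\{j\}}=0\text{ for all }j\in J\}.$$

\begin{dei}[Exact cube]
Let $0\leqslant s\leqslant\infty$. A cube of modules $M$ is \emph{$s$-exact below $J$} if $H_i(M,K)=0$ for all $K\subset J$ and all $i<\min(s,|K|)$. We omit ``below $J$'' when $J=E$, and we omit $s$ when $s=\infty$.
\end{dei}

Every cube is $0$-exact. If $M$ is $1$-exact below $J$, then $M(\emptyset)\to M(K)$ is onto for every $K\subset J$, by induction on $|K|$.

\subsection{The posets of a cube of sets}

\begin{dei}[The poset $D_X(J,x)$]
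Let $X$ be a cube of sets, $J\subset E$ and $x\in X(J)$. The poset $D_X(J,x)$ consists of the pairs $(K,y)$ with $K\subset J$, $y\in X(K)$ and $y_J=x$. We set $(K',y')\leqslant(K,y)$ when $K\subset K'$ and $y'=y_{K'}$.
\end{dei}

The least element is $(J,x)$, and the elements below $(K,y)$ form the Boolean lattice of subsets of $J\setminus K$. Hence $D_X(J,x)$ is the face poset of a regular cell complex $|D_X(J,x)|$, in which $(K,y)$ is a simplex with vertices indexed by $J\setminus K$ (\emph{cf.} \cite{Bj2}). The elements above $(K,y)$ form the poset $D_X(K,y)$, which is the \emph{link} of this simplex. Cellular chains give, for every commutative ring $R$,
\begin{equation}\label{cell}
H_i(R[X],J)=\bigoplus_{x\in X(J)}\wH_{i-1}\big(|D_X(J,x)|;R\big).
\end{equation}
A cube of modules is also a cube of sets, so these definitions apply to it.

\subsection{Cohen--Macaulay and shellable posets}

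\begin{dei}[Cohen--Macaulay poset]
The poset $D=D_X(J,x)$ satisfies \emph{Serre's condition $(S_s)$ over $R$} if
$$\wH_{i-1}\big(|D_X(K,y)|;R\big)=0\quad\text{for all }(K,y)\in D\text{ and all }i<\min(s,|K|).$$
It is \emph{Cohen--Macaulay over $R$} if this holds with $s=\infty$. It is \emph{homotopy Cohen--Macaulay} if every $|D_X(K,y)|$ is $(|K|-2)$-connected.
\end{dei}

The case $i=0$ says that all maximal elements have the form $(\emptyset,y)$. Such elements are called \emph{facets}. After a greatest element is adjoined to $D$, every open interval is a link or the proper part of a Boolean lattice. So the definition says that this bounded poset is graded of length $|J|+1$ and Cohen--Macaulay in the usual sense. By \eqref{cell},
\begin{equation}\label{serre}
R[X]\text{ is $s$-exact}\iff\text{every }D_X(E,x)\text{ satisfies }(S_s)\text{ over }R.
\end{equation}

\begin{dei}[Shellable poset]
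The poset $D=D_X(J,x)$ is \emph{shellable} if its maximal elements are facets, and if they admit a well-ordering with the following property: for every facet $F$, the elements below $F$ and below no earlier facet form an interval $[r(F),F]$.
\end{dei}

In a shelling, each facet after the first is attached along its whole boundary if $r(F)=F$, and along a contractible part of it otherwise. So $|D|$ is homotopy equivalent to a wedge of spheres of dimension $|J|-1$. A shelling restricts to a shelling of every link. Therefore a shellable poset is homotopy Cohen--Macaulay, and hence Cohen--Macaulay over every ring.

\section{Operads and bar constructions}

We fix our conventions on Koszul operads, following \cite{Fr, LV}, and we recall the comparison between the two bar constructions.

\subsection{Koszul operads}

We view an operad as a functor on nonempty finite sets and write $\Po(n)=\Po(\{1,\ldots,n\})$. It is \emph{weight graded} if it is the direct sum (for a set operad, the disjoint union) of components $\Po_{(m)}$, $m\geqslant0$, such that weights add under composition and $\Po_{(0)}$ is the unit operad. Quadratic operads are weight graded.

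Let $\Po$ be a weight graded algebraic operad and $\bar\Po=\bigoplus_{m>0}\Po_{(m)}$. The \emph{bar construction} $\B(\Po)$ is spanned in degree $l$ by the leaf-labelled rooted trees with $l$ vertices, decorated by elements of $\bar\Po$ placed in degree $1$. Its boundary map contracts edges and preserves the total weight.

\begin{dei}[Koszul operad]
The operad $\Po$ satisfies \emph{condition $(K_s)$} if
$$H_l(\B(\Po))_{(m)}=0\quad\text{whenever }l\leqslant s\text{ and }l<m.$$
It is \emph{Koszul} if it satisfies $(K_\infty)$. Its \emph{Koszul dual cooperad} is given by $\Po^{\ac}_{(m)}:=H_m(\B(\Po))_{(m)}$.
\end{dei}

For quadratic operads these are the usual notions \cite[Theorem 1]{V}. Over a field, $(K_1)$ says that $\Po$ is generated in weight one and $(K_2)$ says that it is quadratic.

\subsection{Levelled trees}

For a finite set $A$, we have
$$\Po^{\circ l}(A)=\bigoplus_{\pi_0\leqslant\cdots\leqslant\pi_l}\ \bigotimes_{a=1}^l\ \bigotimes_{B\in\pi_{a-1}}\Po(\pi_a|B).$$
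Here each partition $\pi_a$ of $A$ refines $\pi_{a-1}$, the partition $\pi_0$ has one block, the blocks of $\pi_l$ are the singletons, and $\pi_a|B$ is the set of blocks of $\pi_a$ contained in $B$. The factor of index $a$ is the $a$-th \emph{level}. For a sequence $c=(c_1,\ldots,c_l)$ of positive integers, let $\Po_c(A)$ be the summand in which the $a$-th level has total weight $c_a$ for every $a$. For a set operad, we define the set $\Po_c(A)$ in the same way with disjoint unions and cartesian products.

The modules $\Po^{\circ l}(A)$ form the simplicial bar construction. Its inner face $d_a$ composes the levels $a$ and $a+1$, and its outer faces are given by the augmentation. Its normalized complex $\N(\Po)$ has $\N_l(\Po)=\bigoplus_{c=(c_1,\ldots,c_l)}\Po_c$ and boundary $\sum_{0<a<l}(-1)^ad_a$.

The next result is Fresse's levelization theorem \cite[Theorem 4.1.8]{Fr}. We include a proof because we allow unary operations.

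\begin{pro}\label{level}
For a weight graded algebraic operad, there are isomorphisms of $\Sy_n$-modules $H_l(\N(\Po))_{(m)}(n)\cong H_l(\B(\Po))_{(m)}(n)$.
\end{pro}

\begin{proof}
Erase the identities in a levelled tree. What remains is a tree $t$ decorated by $\bar\Po$, together with a surjection $h$ from its set of vertices $V$ to $\{1,\ldots,l\}$ that increases strictly away from the root. Filter $\N(\Po)_{(m)}$ by the number $|V|\leqslant m$.

In the associated graded complex, the tree $t$ contributes the tensor product of its module of decorations with a complex $K(t)$. This complex has the maps $h$ as a basis, and its boundary merges two consecutive levels when no edge joins them. Now consider the open convex cone of points $\xi\in\mathbb{R}^V$ that increase strictly away from the root. The hyperplanes $\xi_u=\xi_v$ cut it into open cells indexed by the maps $h$, and $K(t)$ is the reduced cellular complex of its one-point compactification. So the homology of $K(t)$ is free of rank one, in degree $|V|$, and it is generated by the signed sum of the bijective maps $h$.

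The first page of the spectral sequence is therefore a single row, isomorphic to $\B(\Po)$ as a graded module. The bijections $h$ that take consecutive values at the ends of an edge $e$ correspond to the bijective level functions of the contracted tree $t/e$. Hence the differential of this row is that of $\B(\Po)$.
\end{proof}

\section{Cubes of modules}

In this section, we show that the topology of the posets of a cube of modules determines whether the cube is exact. No operad is involved.

\subsection{Exact cubes are shellable}

The following lemma replaces the common basis of a distributive family of subspaces. It gives only a set-theoretic splitting, but it holds over any ring.

\begin{lem}\label{normal}
Let $M$ be an exact cube of abelian groups. There are subsets $T_S\subset Z_S(M)$ containing $0$, for $S\subset E$, such that for every $J\subset E$ the map
$$\prod_{S\cap J=\emptyset}T_S\longrightarrow M(J),\qquad (t_S)\longmapsto\Big(\sum t_S\Big)_J$$
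is a bijection.
\end{lem}

\begin{proof}
We use induction on $|E|$. If $E=\emptyset$, take $T_\emptyset=M(\emptyset)$. Otherwise, choose $e\in E$ and define cubes on $E'=E\setminus\{e\}$ by $M^0(J)=M(J)$ and $M^1(J)=M(J\cup\{e\})$. The map $M^0\to M^1$ is onto. Let $M'$ be its kernel.

Up to signs, $C(M,J\cup\{e\})$ is the mapping cone of $C(M^0,J)\to C(M^1,J)$. So $H_i(M',J)\cong H_{i+1}(M,J\cup\{e\})$, and $M'$ is exact, with $Z_S(M')=Z_{S\cup\{e\}}(M)$. The exact sequence
$$H_i(M^0,J)\to H_i(M^1,J)\to H_{i-1}(M',J)$$
shows that $M^1$ is exact and that $Z_J(M^0)\to Z_J(M^1)$ is onto.

The induction hypothesis gives subsets $T'_S$ for $M'$ and $T^1_S$ for $M^1$. For $S\subset E'$, put $T_{S\cup\{e\}}=T'_S$, and let $T_S\subset Z_S(M)$ consist of one lift of each element of $T^1_S$, with $0$ lifted to $0$. If $e\in J$, the required bijection is the one for $M^1$. If $e\notin J$, the sums of elements of the $T_S$ with $S\subset E'\setminus J$ represent each coset of $M'(J)$ in $M(J)$ exactly once. The sums of elements of the $T_{S\cup\{e\}}$ represent each element of $M'(J)$ exactly once. This gives the bijection.
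\end{proof}

\begin{pro}\label{shell}
If $M$ is an exact cube of abelian groups, then every poset $D_M(J,x)$ is shellable. In particular, $R[M]$ is exact for every commutative ring $R$.
\end{pro}

\begin{proof}
By restricting $M$, we may assume that $J=E$. Identify $M(K)$ with $\prod_{S\cap K=\emptyset}T_S$. An element of $Z_S(M)$ vanishes in $M(K)$ when $K$ meets $S$, so the maps of the cube become the projections. The element $x$ fixes the coordinate $t_\emptyset$. The facets are the families $t=(t_S)_{S\neq\emptyset}$, and every element lies below one of them.

Let $\sigma(t)$ be the set of nonempty $S$ with $t_S\neq0$, and let $U(t)\subset E$ be the union of its members. Choose a well-ordering of the facets along which $|\sigma(t)|$ is weakly increasing. The face $(K,t_K)$ of $t$ lies below a facet $t'$ exactly when $t'_S=t_S$ for all $S$ disjoint from $K$.

Suppose that $K$ meets $U(t)$. Replacing $t_S$ by $0$ for all $S$ that meet $K$ gives an earlier facet above $(K,t_K)$. Suppose instead that $K$ is disjoint from $U(t)$. Then $t_S=0$ for all $S$ that meet $K$. Any other facet $t'$ above $(K,t_K)$ has $\sigma(t')\supsetneq\sigma(t)$, so it comes later. Thus the new faces of $t$ are those with $K\subset E\setminus U(t)$, and they form an interval. The last assertion follows from \eqref{serre}.
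\end{proof}

\subsection{Split covers}

For $S\subset E$ and a module $A$, let $A^S$ be the cube equal to $A$ on the subsets disjoint from $S$, with identity maps between them, and equal to $0$ elsewhere. If $J\subset S$, the complex $C(A^S,J)$ is concentrated in degree $|J|$. Otherwise it is the cone of an isomorphism. So $A^S$ is exact. We call a direct sum of such cubes a \emph{split} cube.

For any cube of modules $M$, the inclusions $Z_S(M)\subset M(\emptyset)$ define a morphism
$$LM:=\bigoplus_{S\subset E}Z_S(M)^S\longrightarrow M .$$
We denote its kernel by $\Omega M$.

\begin{lem}\label{cover}
Let $s\geqslant1$ and let $M$ be $s$-exact below $J$. Then $LM(K)\to M(K)$ is onto for all $K\subset J$, and $\Omega M$ is $(s-1)$-exact below $J$.
\end{lem}

\begin{proof}
The summand $S=\emptyset$ gives the surjectivity. Let $K\subset J$ and $i<\min(s-1,|K|)$. We have an exact sequence
$$H_{i+1}(LM,K)\to H_{i+1}(M,K)\to H_i(\Omega M,K)\to H_i(LM,K)=0 .$$
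If $i+1<|K|$, the second group vanishes. If $i+1=|K|$, the first map is onto, because of the summand $S=K$.
\end{proof}

\subsection{Comparison with the underlying sets}

For a cube of $R$-modules $M$, let $\ev:R[M]\to M$ be the morphism that sends the basis element $[x]$ to $x$.

\begin{thm}\label{cube}
Let $R$ be a commutative ring, $M$ a cube of $R$-modules, and $0\leqslant s\leqslant\infty$. Then $M$ is $s$-exact if and only if $R[M]$ is $s$-exact.
\end{thm}

\begin{proof}
It is enough to treat finite $s$. We prove two statements for all $s$-exact cubes $M$, by induction on $s$:
\begin{enumerate}
\item[(a)] $R[M]$ is $s$-exact;
\item[(b)] $\ev:H_s(R[M],J)\to H_s(M,J)$ is onto whenever $|J|>s$.
\end{enumerate}
For $s=0$, statement (a) is empty, and (b) holds because $\ev$ is onto. Let $s\geqslant1$ and put $L=LM$. By Lemma~\ref{cover}, we have a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
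0&\to&W&\to&R[L]&\to&R[M]&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&\Omega M&\to&L&\to&M&\to&0,
\end{array}$$
where $W$ is defined as the kernel and the vertical maps are given by $\ev$. The cube $L$ is exact, and so is $R[L]$ by Proposition~\ref{shell}.

(a) The \v{C}ech complex of a surjection of sets is exact. Applied to each $L(J)\to M(J)$, it gives a resolution
$$\cdots\to R[L\times_ML\times_ML]\to R[L\times_ML]\to W\to0 .$$
The fibre product of $p+1$ copies of $L$ over $M$ is isomorphic to $L\oplus(\Omega M)^{p}$, which is $(s-1)$-exact by Lemma~\ref{cover}. By induction, all the terms of this resolution are $(s-1)$-exact. Apply $C(-,J)$ to them. We get a first quadrant double complex whose columns have no homology in degrees less than $\min(s-1,|J|)$, and whose total complex computes $H_*(W,J)$. Hence $W$ is $(s-1)$-exact. The exact sequence
$$H_i(R[L],J)\to H_i(R[M],J)\to H_{i-1}(W,J)$$
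now proves (a).

(b) Since $s<|J|$, both connecting maps
$$H_s(R[M],J)\to H_{s-1}(W,J)\quad\text{and}\quad H_s(M,J)\to H_{s-1}(\Omega M,J)$$
are isomorphisms. It remains to see that $H_{s-1}(W,J)\to H_{s-1}(\Omega M,J)$ is onto. The formula $[y]\mapsto[y]-[0]$ defines a morphism of cubes $R[\Omega M]\to W$, and its composite with $W\to\Omega M$ is $\ev$. This composite is onto on $H_{s-1}(-,J)$, by the induction hypothesis for $\Omega M$. This proves (b).

Statement (a) is one half of the theorem. Conversely, suppose that $R[M]$ is $s$-exact and that $M$ is $t$-exact for some $t<s$. For $|J|>t$, statement (b) shows that $H_t(M,J)$ is a quotient of $H_t(R[M],J)=0$. So $M$ is $(t+1)$-exact. Starting from $t=0$, we conclude that $M$ is $s$-exact.
\end{proof}

\subsection{Homotopy groups}

When exactness fails only at $E$, the defect can be read off exactly.

\begin{pro}\label{pi}
Let $M$ be a cube of abelian groups that is exact below every $J\neq E$. For all $x\in M(E)$ and every base point, we have
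$$\pi_j\big(|D_M(E,x)|\big)\cong H_{j+1}(M,E)\qquad\text{for }1\leqslant j\leqslant|E|-2 .$$
\end{pro}

\begin{proof}
Put $d=|E|$ and $L_p=L(\Omega^pM)$. By Lemma~\ref{cover}, the complex of split cubes $L_\bullet$ is a resolution of $M$ at every $J\neq E$. Let $G_\bullet$ be the simplicial object that corresponds to it under the Dold--Kan equivalence. Each $G_p$ is a finite direct sum of cubes $L_q$, so it is split. For $J\neq E$, the augmentation $G_\bullet(J)\to M(J)$ is a weak equivalence of simplicial sets.

For a cube of sets $X$, let $\|X\|$ be the disjoint union of the spaces $|D_X(E,x)|$ over $x\in X(E)$. It is glued from the spaces $X(J)\times\Delta^{E\setminus J}$ with $J\neq E$, and it maps to $X(E)$. The realization $Y$ of the simplicial space $p\mapsto\|G_p\|$ is glued in the same way from the spaces $|G_\bullet(J)|\times\Delta^{E\setminus J}$. By the gluing lemma, $Y\to\|M\|$ is a homotopy equivalence.

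By Proposition~\ref{shell}, the fibres of $\|G_p\|\to G_p(E)$ are $(d-2)$-connected, so these maps are $(d-1)$-connected. Realization preserves the connectivity of maps \cite[Lemma 2.4]{ERW}. Therefore, at every base point,
$$\pi_j(\|M\|)\cong\pi_j(|G_\bullet(E)|)\cong H_j(L_\bullet(E))\qquad\text{for }1\leqslant j\leqslant d-2 .$$

Finally, consider the double complex $C_q(L_p,E)$. Each $L_p$ is exact, so the total complex has no homology in degrees less than $d$. The terms with $q=0$ form the subcomplex $L_\bullet(E)$. The quotient involves only subsets $J\neq E$, so it is quasi-isomorphic to the truncation $C_{\geqslant1}(M,E)$. For $1\leqslant j\leqslant d-2$, the connecting map is thus an isomorphism $H_{j+1}(M,E)\cong H_j(L_\bullet(E))$.
\end{proof}

\section{Decomposition posets associated to an operad}

We now define the posets of an operad and prove that they characterize the Koszul property.

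\subsection{Construction}

Let $\Po$ be a weight graded operad, in sets or in $k$-modules.

\begin{dei}[Decomposition poset, $D_\Po(\alpha)$]
Let $m\geqslant1$ and $\alpha\in\Po_{(m)}(n)$. A \emph{decomposition} of $\alpha$ is a pair $(c,x)$, where $c$ is a sequence of positive integers with sum $m$, and $x$ is an element of $\Po_c(n)$ whose total composite is $\alpha$. We set $(c',x')\leqslant(c,x)$ when $(c',x')$ is obtained from $(c,x)$ by composing some consecutive levels. This poset is denoted by $D_\Po(\alpha)$.
\end{dei}

Put $E=\{1,\ldots,m-1\}$. For $J\subset E$, let $c(J)$ be the sequence with sum $m$ whose proper partial sums are the elements of $E\setminus J$. Composition of levels makes
$$M_{n,m}(J):=\Po_{c(J)}(n)$$
a cube on $E$. We have $M_{n,m}(E)=\Po_{(m)}(n)$ and $D_\Po(\alpha)=D_{M_{n,m}}(E,\alpha)$, so the definitions of Section 1 apply.

\begin{rem}
For a quadratic algebra $T(V)/(R)$, the facets of $D_\Po(\alpha)$ are the tensors of $V^{\otimes m}$ that represent $\alpha$. Two facets share their face of type $J=\{i\}$ when their difference lies in $V^{\otimes i-1}\otimes R\otimes V^{\otimes m-i-1}$. For any algebraic operad generated in weight one, translation by a facet of $D_\Po(\alpha)$ gives an isomorphism $D_\Po(0)\cong D_\Po(\alpha)$. There is then only one poset for each arity and weight.
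\end{rem}

\begin{pro}\label{bar}
Let $\Po$ be a weight graded algebraic operad.
\begin{enumerate}
\item We have $H_i(M_{n,m},E)\cong H_{i+1}(\B(\Po))_{(m)}(n)$.
\item Let $J\subset E$. Suppose that $H_l(\B(\Po))_{(w)}=0$ for $l<\min(s+1,w)$, for all $w$ at most equal to the largest entry of $c(J)$. Then $H_i(M_{n,m},J)=0$ for $i<\min(s,|J|)$.
\end{enumerate}
Consequently, $\Po$ satisfies $(K_s)$ if and only if all the cubes $M_{n,m}$ are $s$-exact.
\end{pro}

\begin{proof}
We have $C_i(M_{n,m},E)=\N_{i+1}(\Po)_{(m)}(n)$, with the same boundary map. So (1) follows from Proposition~\ref{level}.

For (2), write $c(J)=(c_1,\ldots,c_r)$, so that $|J|=\sum_a(c_a-1)$. The complex $C(M_{n,m},J)$ is spanned by the levelled trees whose levels are gathered into $r$ consecutive groups of weights $c_1,\ldots,c_r$. The boundary map composes levels inside a group only. It therefore preserves the partitions $\pi_0\leqslant\cdots\leqslant\pi_r$ that separate the groups, and the complex is a direct sum over these chains of partitions.

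The summand of a given chain is $F_1\otimes\cdots\otimes F_r$, where $F_a$ is the complex of levelled forests that lie between $\pi_{a-1}$ and $\pi_a$, have total weight $c_a$, and have no level of weight $0$. A forest with $l$ levels is placed in degree $l-1$. Up to this shift, $F_a$ is the part of weight $c_a$ in the normalized complex of the simplicial module
$$l\longmapsto\bigotimes_{B\in\pi_{a-1}}\Po^{\circ l}(\pi_a|B).$$
By the Eilenberg--Zilber theorem, it is homotopy equivalent to the shift of
$$\bigoplus_{\sum w_B=c_a}\ \bigotimes_{B\in\pi_{a-1}}\N(\Po)_{(w_B)}(\pi_a|B).$$

For nonnegatively graded complexes of projective modules, lower bounds on the degrees of nonzero homology add under tensor product. By hypothesis and Proposition~\ref{level}, the homology of $\N(\Po)_{(w_B)}$ lies in degrees at least $\min(s+1,w_B)$. Since $\sum_B\min(s+1,w_B)\geqslant\min(s+1,c_a)$, the homology of $F_a$ lies in degrees at least $\min(s,c_a-1)$. We conclude with $\sum_a\min(s,c_a-1)\geqslant\min(s,|J|)$.
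\end{proof}

\subsection{Koszul operads and Cohen--Macaulay posets}

\begin{thm}\label{main}
Let $k$ be a commutative ring and $0\leqslant s\leqslant\infty$.
\begin{enumerate}
\item Let $\Po$ be a weight graded set operad. Then $k[\Po]$ is Koszul if and only if every poset $D_\Po(\alpha)$ is Cohen--Macaulay over $k$.
\item Let $\Po$ be a weight graded algebraic operad over $k$. The following are equivalent:
\begin{enumerate}
\item $\Po$ is Koszul;
\item every $D_\Po(\alpha)$ is shellable;
\item every $D_\Po(\alpha)$ is homotopy Cohen--Macaulay;
\item every $D_\Po(\alpha)$ is Cohen--Macaulay over $\Z$;
\item every $D_\Po(\alpha)$ is Cohen--Macaulay over $k$.
\end{enumerate}
\item In both cases, the operad satisfies $(K_s)$ over $k$ if and only if every $D_\Po(\alpha)$ satisfies $(S_s)$ over $k$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\Po$ is a set operad, the cubes of $k[\Po]$ are the cubes $k[M_{n,m}]$. So (3) follows in this case from Proposition~\ref{bar} and \eqref{serre}, and (1) is the case $s=\infty$.

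Let $\Po$ be an algebraic operad. By Proposition~\ref{bar}, it satisfies $(K_s)$ if and only if the cubes $M_{n,m}$ are $s$-exact. By Theorem~\ref{cube}, this holds if and only if the cubes $k[M_{n,m}]$ are $s$-exact. With \eqref{serre}, this proves (3), and in particular (e)$\Rightarrow$(a). Proposition~\ref{shell} gives (a)$\Rightarrow$(b). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e) hold for all posets of Section 1.
\end{proof}

\begin{rem}
Recall that a set operad is \emph{basic} if all the maps $\nu\mapsto\nu(\nu_1,\ldots,\nu_t)$ are injective. Let $\Po$ be basic and quadratic, with $\Po(1)$ reduced to the identity. By \cite[Theorem 7]{V}, the decompositions of $\alpha$ with $r$ levels correspond to the chains $\alpha=\lambda_0<\cdots<\lambda_r=\hat1$ of $\Pi_\Po(n)$, and composing levels corresponds to omitting terms. So $|D_\Po(\alpha)|$ is the order complex of the open interval $(\alpha,\hat1)$, and part (1) specializes to \cite[Theorem 9]{V}.
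\end{rem}

\subsection{Homology and homotopy of the posets}

For a set operad, \eqref{cell} and Proposition~\ref{bar} give isomorphisms of $\Sy_n$-modules
$$\bigoplus_{\alpha\in\Po_{(m)}(n)}\wH_{l-2}\big(|D_\Po(\alpha)|;k\big)\cong H_l\big(\B(k[\Po])\big)_{(m)}(n).$$
The linear counterpart of this formula involves homotopy groups.

\begin{thm}\label{homotopy}
Let $\Po$ be a weight graded algebraic operad and let $m\geqslant2$.
\begin{enumerate}
\item For $0\in\Po_{(m)}(n)$, the map $\ev$ induces a surjection of $\Sy_n$-modules
$$\wH_{m-2}\big(|D_\Po(0)|;k\big)\twoheadrightarrow\Po^{\ac}_{(m)}(n).$$
\item Suppose that $H_l(\B(\Po))_{(w)}=0$ for all $l<w<m$. Then, for every $\alpha\in\Po_{(m)}(n)$ and every base point,
$$\pi_{l-2}\big(|D_\Po(\alpha)|\big)\cong H_l(\B(\Po))_{(m)}(n)\qquad\text{for }3\leqslant l<m .$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition~\ref{bar}, $\Po^{\ac}_{(m)}(n)\cong Z_E(M_{n,m})$. If $z$ belongs to this module, the facets $z$ and $0$ have the same proper faces. So $[z]-[0]$ is a cycle, and its image is $z$.

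(2) For $J\neq E$, all entries of $c(J)$ are less than $m$. By Proposition~\ref{bar}, the cube $M_{n,m}$ is exact below every such $J$. Apply Proposition~\ref{pi}.
\end{proof}

\begin{rem}
For $k=\mathbb{C}$, no functorial choice of posets can make the map in (1) an isomorphism. Multiplication by $t^w$ in each weight $w$ is an automorphism of $\Po$, and it acts on $\Po^{\ac}_{(m)}$ by the scalar $t^m$. An automorphism of a poset preserves the rational structure of its homology. So it cannot act on a nonzero homology group by an irrational scalar.
\end{rem}

\subsection{Finite posets}

Let $k$ be a field and let $\Po$ have a finite homogeneous presentation. Let $A\subset k$ be the subring generated by the coefficients of this presentation. For a maximal ideal $\mathfrak{p}$ of $A$, the field $A/\mathfrak{p}$ is finite. The same presentation defines an operad $\Po_{\mathfrak{p}}$ over it, and the decomposition posets of $\Po_{\mathfrak{p}}$ are finite.

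\begin{cor}\label{finite}
The operad $\Po$ is Koszul if and only if, for all $n$ and $m$, there is a nonzero $a\in A$ such that the posets of $\Po_{\mathfrak{p}}$ in arity $n$ and weight $m$ are shellable whenever $a\notin\mathfrak{p}$.
\end{cor}

\begin{proof}
The presentation defines a cube $M$ of finitely generated $A$-modules, whose base changes are the cubes $M_{n,m}$ of $\Po$ and of the $\Po_{\mathfrak{p}}$. After inverting some nonzero $b\in A$, all the modules $M(J)$ and $H_i(M,J)$ become free, and homology then commutes with base change. So, for $b\notin\mathfrak{p}$, the cube $M\otimes_Ak$ is exact if and only if $M\otimes_AA/\mathfrak{p}$ is exact. By Proposition~\ref{shell} and Theorem~\ref{cube}, the latter holds if and only if its posets are shellable. Finally, $A$ is a Jacobson domain, so for every $a\neq0$ some maximal ideal avoids $ab$.
\end{proof}

\section{Examples}

We first give two linear examples. We then show that the partition posets $\Pi_\Po$ do not detect the Koszul property of set operads that are not basic.

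We use the following form of the Ginzburg--Kapranov equation \cite{GK}. Let $\Po$ be a finitely generated binary quadratic operad over a field, and put $f(x)=\sum\dim\Po(n)\,x^n/n!$. Then the compositional inverse of $-f(-x)$ is
\begin{equation}\label{GK}
\sum_{n,\,l}(-1)^{n-1-l}\dim H_l(\B(\Po))(n)\,\frac{x^n}{n!}\,.
\end{equation}

\subsection{Koszul operads over a finite field}

Let $\Po$ be a Koszul operad over $\mathbb{F}_q$ with finite-dimensional components, and let $m\geqslant2$. Counting faces shows that $|D_\Po(\alpha)|$ is homotopy equivalent to a wedge of
$$\beta(q)=\sum_{c=(c_1,\ldots,c_r)}(-1)^{m-r}\,q^{\dim\Po_c(n)-\dim\Po_{(m)}(n)}$$
spheres of dimension $m-2$. The polynomial $\beta$ satisfies $\beta(1)=0$ and $\beta'(1)=\dim\Po^{\ac}_{(m)}(n)$.

For instance, take $\Po=\Li$, $n=4$ and $m=3$. For $c=(1,1,1)$, $(2,1)$, $(1,2)$ and $(3)$, the space $\Po_c(4)$ has dimension $18$, $12$, $11$ and $6$. So $|D_{\Li}(\alpha)|$ is a connected bipartite multigraph with $q^6+q^5$ vertices and $q^{12}$ edges. We get $\beta(q)=q^{12}-q^6-q^5+1$ and $\beta'(1)=1$.

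\subsection{The anti-associative operad}

Let $k$ be a field of characteristic $0$, and let $\Po$ be the operad defined by the relation $(xy)z=-x(yz)$. It is self-dual, it has $f(x)=x+x^2+x^3$, and it is not Koszul \cite{MR}. Like every quadratic operad, it satisfies the hypothesis of Theorem~\ref{homotopy}(2) for $m=4$. The inverse of $x-x^2+x^3$ is $x+x^2+x^3-4x^5+\cdots$, and $\Po^{\ac}_{(4)}=0$. By \eqref{GK}, the space $H_3(\B(\Po))(5)$ has dimension $4\cdot5!=480$. Thus, in arity $5$, the complex $|D_\Po(0)|$ is connected, of dimension $2$, and its fundamental group is the additive group $k^{480}$.

\subsection{A Koszul operad with a partition poset that is not Cohen--Macaulay}

We recall from \cite{V} that an element of $\Pi_\Po(n)$ is a partition of $\{1,\ldots,n\}$ in which each block $B$ carries an element of $\Po(B)$. One has $\lambda\leqslant\mu$ when each block of $\lambda$ is obtained by applying an operation of $\Po$ to some blocks of $\mu$. The greatest element $\hat1$ is the partition into singletons, and the minimal elements are the operations $\alpha\in\Po(n)$.

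\begin{pro}\label{ex1}
There is a finitely generated binary quadratic set operad $\Po$ that is Koszul over $\Z$ and over every field, and such that an interval $[\alpha,\hat1]$ of $\Pi_\Po(5)$ is Cohen--Macaulay over no ring.
\end{pro}

\begin{proof}
Take thirteen binary generators $a,b,c,d,e,f,g,h,p,q,r,s,y$ without symmetry. Write $uv$ for $u\circ_1v$, and impose the relations
$$cy=de,\qquad bd=fg,\qquad af=hp,\qquad qr=pg,\qquad sy=re .$$
This operad is the symmetrization of a nonsymmetric operad. Choose a path-lexicographic order with $c>d$, $b>f$, $a>h$, $q>p$ and $s>r$, so that the left-hand sides are the leading terms. Their first letters $c,b,a,q,s$ differ from their last letters $y,d,f,r$, so there is no critical monomial. The operad is therefore Koszul over every field (\cite{Ho}, \cite[Section 8.1]{LV}). Its bar construction over $\Z$ is free of finite rank in each arity, so it is also Koszul over $\Z$.

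Let $\alpha=abcy$. The trees that represent $\alpha$ are the six left combs
$$abcy,\quad abde,\quad afge,\quad hpge,\quad hqre,\quad hqsy .$$
So the elements of $[\alpha,\hat1]$ are the classes of the suffixes of these words. In weights $1$, $2$ and $3$, these classes are
$$\{y\},\ \{e\};\qquad\{cy,de\},\ \{ge\},\ \{re,sy\};\qquad\{bcy,bde,fge\},\ \{pge,qre,qsy\}.$$
The open interval $(\alpha,y)$ consists of the two chains $bcy<cy$ and $qsy<sy$, with no other relation. It has dimension $1$ and it is disconnected.
\end{proof}

Here $|D_\Po(\alpha)|$ is a disc made of six triangles. Two of its vertices, the decompositions $(abc,y)$ and $(hqs,y)$, become equal in the partition poset.

\subsection{A non-Koszul operad with Cohen--Macaulay partition posets}

In this subsection, a finite poset is called Cohen--Macaulay if it becomes Cohen--Macaulay over $\Z$ once a least and a greatest element are adjoined. We use three classical facts.
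\begin{enumerate}
\item[(i)] The partition lattice $\Pi(n)$ is Cohen--Macaulay \cite{Bj1}.
\item[(ii)] A product of Cohen--Macaulay posets that have greatest elements is Cohen--Macaulay \cite{Ba}.
\item[(iii)] Let $\rho:X\to Y$ be a surjective rank-preserving map of pure posets. If $Y$ and all the fibres $\rho^{-1}(Y_{\geqslant y})$ are Cohen--Macaulay, then so is $X$ (\cite{Ba}; see also \cite{Q, BWW}).
\end{enumerate}

\begin{pro}\label{ex2}
There is a finitely generated binary quadratic set operad $\Po$ that is Koszul over no field, and such that every interval of every $\Pi_\Po(n)$ is Cohen--Macaulay over $\Z$.
\end{pro}

\begin{proof}
Let $\Qo$ be the algebraic operad generated by one product, with the relations
$$x(yz)=0,\qquad(xy)z=(zy)x .$$
The nonzero monomials form bases of $\Qo(2)$ and $\Qo(3)$, with $2$ and $3$ elements. We have $((xy)z)w=(wz)(xy)=0$, so $\Qo(n)=0$ for $n\geqslant4$. By Lagrange inversion, the coefficient of $x^{10}$ in the inverse of $x-x^2+x^3/2$ is
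$$4862-\frac{19448}{2}+\frac{24024}{4}-\frac{10010}{8}+\frac{1001}{16}=-\frac{715}{16}<0 .$$
By \eqref{GK}, $\Qo$ is Koszul over no field.

Let $\Po(1)$ be reduced to the identity. For $n\geqslant2$, let $\Po(n)$ consist of the nonzero monomials of $\Qo(n)$ and of one more element $o_n$, fixed by $\Sy_n$. A composite of arity $n$ is defined to be $o_n$ if it involves some $o_j$ or if it vanishes in $\Qo$. Otherwise it is computed in $\Qo$.

The set operad $\Po$ is generated by $\Po(2)$, and it is quadratic. Indeed, suppose that a tree has an edge whose two vertices compose to $o_3$. The quadratic relations allow us to replace both vertices by $o_2$, and then all the vertices, one after the other. They also identify all the trees of a given arity whose vertices are labelled by $o_2$. Finally, a tree with at least three vertices has such an edge, or acquires one through the relation $((xy)z)w=(wz)(xy)$.

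Sending each $o_n$ to $0$ defines a morphism of operads $k[\Po]\to\Qo$. It has a section, given on monomials of arity $n\geqslant2$ by $u\mapsto u-o_n$. So $H_*(\B(\Qo))$ is a direct summand of $H_*(\B(k[\Po]))$, and $k[\Po]$ is Koszul over no field.

We now prove by induction on $n$ that the whole poset $\Pi_\Po(n)$ is Cohen--Macaulay. This is clear for $n\leqslant2$. The poset $\Pi_\Po(3)$ is a cone over a graph. This graph is connected, because $o_3$ lies below every element with two blocks, and each operation of arity $3$ lies below one of them.

For $n\geqslant4$, the element $o_n$ is the least element of $\Pi_\Po(n)$. Let $X$ and $Y$ be obtained from $\Pi_\Po(n)$ and $\Pi(n)$ by removing the least element. They are pure, and $Y$ is Cohen--Macaulay by (i). Forgetting the decorations gives a surjective rank-preserving map $\rho:X\to Y$, with fibres
$$\rho^{-1}(Y_{\geqslant\pi})\cong\prod_{B\in\pi}\Pi_\Po(|B|).$$
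Each block $B$ has fewer than $n$ elements, so the fibres are Cohen--Macaulay by induction and (ii). By (iii), $X$ is Cohen--Macaulay. Hence so is the cone $\Pi_\Po(n)$, and so are all its intervals.
\end{proof}

\end{document}
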